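# The exact detection boundary for a submatrix of any shape, in known or unknown noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $M\times N$ matrix has independent entries with law $P$, except possibly on an $m\times n$ submatrix where the law is $Q$. Assuming only $m=o(M)$ and $n=o(N)$ about the shape, we determine the detection boundary with its exact constants. We do this for Gaussian shifts of any size, and for all pairs $(P,Q)$ satisfying a uniform integrability condition. Below the boundary, the planted matrix is indistinguishable from a matrix with i.i.d. entries. Above it, under a compactness condition, the submatrix is detected by a single rank test that is valid in finite samples and knows none of $P,Q,m,n$. Knowledge of $P$ contributes only the global sum test.

## 1. Introduction

### Previous results

Butucea and Ingster [BI] studied $P=N(0,1)$, $Q=N(\theta,1)$. They showed that detection is possible if $\theta mn/\sqrt{MN}\to\infty$, or if
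$$\theta^2mn\ge(2+\varepsilon)\big(m\log(M/m)+n\log(N/n)\big).\tag{1}$$
Their matching lower bound requires $m,n\to\infty$, two iterated-logarithm conditions, and the balance condition $m\log(M/m)\asymp n\log(N/n)$. Goswami and Mukherjee [GM] give finer risk asymptotics in the balanced case.

For general shapes, the best result is that of Knight and Chhor [KC], who find the Gaussian threshold up to unspecified constant factors. They adapt to unknown $(m,n)$ under a side condition and ask whether it can be removed. Their paper [CK] gives similar rates for dense bipartite graphs.

For square submatrices, Brennan, Bresler and Huleihel [BBH] treat general pairs $(P,Q)$ without sharp constants. Arias-Castro and Verzelen [AV] treat dense random graphs with known or unknown edge density.

Arias-Castro and Liu [AL] asked what is lost when the noise law is unknown. In exponential families with $m\wedge n\gg\log^3(M\vee N)$, their permutation scan attains (1), while their rank scan attains it up to a distribution-dependent constant. Liu and Guo [LG] extend the permutation scan to unknown sizes.

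### What is new

1. An exact criterion for every shape and for general $(P,Q)$, including arbitrarily sparse bipartite graphs with bounded density ratio (Theorem 1).
2. The exact distribution-free boundary, attained by one rank test simultaneously over noise laws and shapes (Theorem 2 and Corollary 4).
3. An explicit Gaussian boundary with no balance or growth condition, attained without knowing $m,n,\theta$ (Theorem 3). This answers the adaptation question of [KC] in the regime $m=o(M)$, $n=o(N)$.

The main new tool is Lemma 9, which controls the likelihood ratios of all $2^m$ subsets of the planted rows at once through Shapley values. As in [AL], computation is not addressed: our tests search over subsets of rows.

## 2. Results

All objects, including $P$ and $Q$, depend on a suppressed index tending to infinity. Put
$$p=\frac mM,\quad q=\frac nN,\quad \bar k=\frac{m^2}M,\quad \bar l=\frac{n^2}N,\quad \lambda=\log\frac1q,\quad h=m\log\frac1p .$$
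**We assume $p,q\to0$.** The sizes $m,n\ge1$ may stay bounded. After transposing if necessary, $h\le n\lambda$.

Let $\mathbb P_0=P^{\otimes MN}$. Let $\mathbb P_{I,J}$ be the law with $Q$ planted on $I\times J$, and let $\bar{\mathbb P}$ be its average over $|I|=m$, $|J|=n$. The minimax risk $\mathcal R$ is the infimum over tests of the type I error plus the worst type II error. By permutation invariance, $\mathcal R=1-\mathrm{TV}(\bar{\mathbb P},\mathbb P_0)$.

Write $g=dQ/dP-1$ and $\chi=E_Pg^2\in(0,\infty)$. Our assumption on the laws is
$$\lim_{a\to\infty}\ \limsup\ \chi^{-1}E_P[g^2;\,g>a]=0.\tag{U}$$
It holds for every fixed pair with finite $\chi$, and whenever $dQ/dP$ is uniformly bounded.

For any $h\ge 1$ define
$$\Psi(N,n,h)=\begin{cases}2\log(N/n)+2h/n, & h>n\qquad\qquad\qquad\ \ \text{(I)}\\[2pt] \big(\sqrt{2\log(N/h)}-\sqrt{2\log(n/h)}\big)^2, & n(n/N)^{1/3}\le h\le n\quad\text{(II)}\\[2pt] \log(1+2hN/n^2), & h<n(n/N)^{1/3}\qquad\ \ \text{(III)}.\end{cases}$$
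Let $\rho(x)=e^x-1-x$, and put
$$v_{M,m}(x)=\begin{cases}(m^2/M)\,\rho(x),& m>M^{1/4},\\ \exp\big(x-\Psi(M,m,1)\big),& m\le M^{1/4}.\end{cases}$$
Three quantities govern the problem:
$$D=N\cdot\mathrm{KL}\big((1-q)P^{\otimes m}+qQ^{\otimes m}\,\big\|\,P^{\otimes m}\big),$$
$$V(y)=v_{M,m}(y\bar l)+v_{N,n}(y\bar k),\qquad S^2=\chi\,\bar k\,\bar l .$$
Here $D$ measures the information in the planted rows, and $h$ is the entropy of their location. The quantity $V(\chi)$ measures the evidence in the row and column totals, and $S$ that in the grand total. Throughout, $\varepsilon\in(0,1/2)$ is fixed and arbitrary, and $\Phi$ is the standard normal distribution function.

**Theorem 1 (general laws).** Assume (U), and let $R=(1-pq)P+pqQ$.

(a) Suppose $D\le(1-\varepsilon)h$. If $V((1+\varepsilon)\chi)\to0$, then
$$\mathrm{TV}(\bar{\mathbb P},R^{\otimes MN})\to0\qquad\text{and}\qquad\mathcal R=2\Phi(-S/2)+o(1).$$
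If $V((1+\varepsilon)\chi)$ is only bounded, then $\bar{\mathbb P}$ is contiguous to $R^{\otimes MN}$. In that case $\liminf\mathcal R>0$ when $S$ is also bounded.

(b) If $D\ge(1+\varepsilon)h$, or $V((1-\varepsilon)\chi)\to\infty$, or $S\to\infty$, then $\mathcal R\to0$.

Up to the factors $1\pm\varepsilon$, this is a necessary and sufficient condition for $\mathcal R\to0$.

Part (a) is also a lower bound for distribution-free testing. When $V\to0$ there, a test with level $\alpha$ under every i.i.d. null has worst-case power at most $\alpha+o(1)$, however large $S$ is.

For the matching upper bound, let the entries be real and let $F^{-1}$ be the quantile function of $P$. We use the following condition, which implies (U):
$$\chi\text{ is bounded, and the functions }\chi^{-1/2}\,g\circ F^{-1}\text{ lie in a compact subset of }L^2[0,1].\tag{C}$$

**Theorem 2 (one rank test).** For each $\alpha\in(0,1)$ there is a randomized rank test, depending only on $\alpha,M,N$, with the following properties.

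- Its level is at most $\alpha$ whenever the entries are exchangeable.
- Under (C), its power tends to $1$ uniformly in $I,J$ if $V((1-\varepsilon)\chi)\to\infty$, or if $D_\varepsilon\ge(1+\varepsilon)h$. Here $D_\varepsilon$ is $D$ computed with $(1-\varepsilon)Q+\varepsilon P$ in place of $Q$.

**Theorem 3 (Gaussian noise).** Let the noise be $N(0,1)$ and the planted means be at least $\theta$, where $\theta>0$ is any sequence. Put $\Psi=\Psi(N,n,h)$, and here let $S=\theta mn/\sqrt{MN}$.

(a) Suppose $m\theta^2\le(1-\varepsilon)\Psi$. If $V((1+\varepsilon)\theta^2)\to0$, then $\mathcal R=2\Phi(-S/2)+o(1)$. If $V((1+\varepsilon)\theta^2)$ and $S$ are bounded, then $\liminf\mathcal R>0$.

(b) If $m\theta^2\ge(1+\varepsilon)\Psi$, or $V((1-\varepsilon)\theta^2)\to\infty$, or $S\to\infty$, then $\mathcal R\to0$. For each $\alpha$, one level-$\alpha$ test that does not depend on $m,n,\theta,\varepsilon$ has power tending to $1$ in all these cases.

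Case (I) of $\Psi$ is (1). In cases (II) and (III), formula (1) can give the wrong constant. For $M=N$, $m=N^{1/4}$, $n=N^{1/2}$, it gives $m\theta^2\sim\log N$, whereas the true threshold is $\frac14\log N$.

**Corollary 4 (universality).** Assume (C) and $\chi\to0$. In Theorem 1(a), the condition on $D$ can be replaced by $m\chi\le(1-\varepsilon)\Psi$. In Theorems 1(b) and 2, the condition on $D$ or $D_\varepsilon$ can be replaced by $m\chi\ge(1+\varepsilon)\Psi$.

This applies to any family $Q=P_\theta$, $\theta\to0$, for which $g/\theta$ converges in $L^2(P)$ to a nonzero score. Then $\chi\sim\mathcal I\theta^2$, where $\mathcal I$ is the Fisher information. Examples are the exponential families of [AL] and the logistic, Laplace and Cauchy location families. So the constant lost by the rank scan of [AL] is not a cost of using ranks.

**Sources of ideas.** The function $\Psi(M,m,1)$ is the sparse-vector boundary of Ingster [I] and Donoho and Jin [DJ]. Truncated second moments are used in [I, BI], and comparison with a matched i.i.d. null in [AV]. Scanning over rows with a nonlinear column statistic is from [CK, KC]. Adaptive rank tests go back to Hájek [Ha].

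## 3. Preliminaries

We pass to subsequences freely. The positive constants $c,C$ may change from line to line. Note that $h\to\infty$, $m=o(h)$ and $\log\binom Mm\le h+m$.

Let $\varphi(u)=(1+u)\log(1+u)-u$. The ratio
$$\varphi(u)/u^2=\int_0^1\frac{1-t}{1+tu}\,dt\tag{2}$$
decreases on $[-1,\infty)$. It equals $1$ at $-1$ and $\frac12$ at $0$. Also $\varphi(u)\ge\frac u2\log(1+u)$ for $u\ge0$.

We quote three results.

**(F1)** [Ho] The overlap $k$ of two independent uniform $m$-subsets of $[M]$ satisfies $Ee^{tk}\le\exp(\bar k(e^t-1))$. Hence $\Pr(k\ge x)\le\exp(-\bar k\varphi(x/\bar k-1))$ for $x\ge\bar k$. The same bounds hold for a binomial variable of mean $\bar k$.

**(F2)** (Kolmogorov; [St, Theorem 5.2.2].) Let $\xi$ be a sum of independent centered variables bounded by $b$ in absolute value, with $\operatorname{Var}\xi\to1$. If $z\to\infty$ and $zb\to0$, then $\Pr(\xi>z)=\exp(-(1+o(1))z^2/2)$.

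**(F3)** [Ag] Let $\hat\nu$ be the empirical law of $N$ independent draws from a law $\nu$ on $d$ points. Then $E\exp(sN\,\mathrm{KL}(\hat\nu\|\nu))\le(1-s)^{-(d-1)}$ for $0\le s<1$.

**Lemma 5.** Under (U), $\chi=O(1)$. Uniformly in $\pi\in[0,1]$,
$$E_P\varphi(\pi g)\ge c\pi^2\chi,\qquad E_P(1+\pi g)\log^2(1+\pi g)\le\pi^2\chi,\qquad E_P\sqrt{1+\pi g}\le e^{-c\pi^2\chi}.$$
If $\pi\to0$, then $E_P\varphi(\pi g)\sim\pi^2\chi/2$.

*Proof.* Fix $a\ge1$ with $E_P[g^2;g\le a]\ge\chi/2$ eventually. Then $\chi\le2a^2$. Restricting to $\{g\le a\}$ gives the first inequality by (2). It gives the third because $1-E\sqrt{1+\pi g}=\frac12E(\sqrt{1+\pi g}-1)^2$. The second follows from $w\log^2w\le(w-1)^2$. The last claim follows from (2) and (U). ∎

For $X_1,X_2,\dots$ i.i.d. with law $P$, put $w_k=1-q+q\prod_{i\le k}(1+g(X_i))$. Then
$$w_k=w_{k-1}\big(1+\pi_kg(X_k)\big),\qquad \pi_k=1-\frac{1-q}{w_{k-1}}\in[0,1].$$
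This gives the chain rule
$$D=N\,E[w_m\log w_m]=\sum_{k=1}^md_k,\qquad d_k=N\,E\big[w_{k-1}\varphi(\pi_kg(X_k))\big].\tag{3}$$

**Lemma 6.**

(a) Under (U), $D\ge c\,m\bar l\chi$.

(b) $D\ge n\,(m\,\mathrm{KL}(Q\|P)-\lambda-1)$.

(c) If two pairs satisfy $E_{P'}\varphi(\pi g')\ge E_P\varphi(\pi g)$ for all $\pi\in[0,1]$, then $D(P',Q')\ge D(P,Q)$ for all $m,n,N$.

(d) Under (U), $D\le h$ implies
$$m\chi\le C\lambda\qquad\text{and}\qquad\bar l\,(e^{cm\chi}-1)\le Ch.\tag{M}$$

*Proof.* (a) Use (3), Lemma 5, and $E[w_{k-1}\pi_k^2]\ge(E[w_{k-1}\pi_k])^2=q^2$.

(b) Let $\ell=dQ^{\otimes m}/dP^{\otimes m}$. Integrate the inequality $w_m\log w_m\ge(1-q)\log(1-q)+q\ell\log(q\ell)$.

(c) This is the tensorization of the "less noisy" order [KM]. Replace the $m$ factors of $w_m$ one at a time, regarding the factor being replaced as the last one. Given the other factors, the expectation of $w_m\log w_m$ is $w_{m-1}\log w_{m-1}+w_{m-1}E_P\varphi(\pi_mg)$. The replacement does not decrease this.

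(d) Part (b), the bound $h\le n\lambda$, and $\mathrm{KL}(Q\|P)\ge c\chi$ give $m\chi\le C\lambda$. If $m\chi$ is bounded, (a) gives the second claim.

Suppose $m\chi\to\infty$. By Lemma 5, both $x=P^{\otimes m}(\ell>1)$ and $Q^{\otimes m}(\ell\le1)$ are at most $e^{-cm\chi}$. The mixture therefore gives $\{\ell>1\}$ a probability $y\in[x+q/2,\,x+q]$. By data processing,
$$D\ge\frac{N(y-x)^2}{2y}\ge\frac{\bar l}{8(e^{-cm\chi}+q)}.$$
Finally, $q\le e^{-m\chi/C}$. ∎

In the next two lemmas $h\ge1$ is arbitrary, $\Psi=\Psi(N,n,h)$, and $w=\log(n/h)$. We will also apply them to the triple $(M,m,1)$. In case (II) we have $0\le w\le\lambda/3$ and $2\lambda/3\le\Psi\le2\lambda$.

**Lemma 7.** In case (II), if $x\le(1-\varepsilon)\Psi$, then some $u\in[\varepsilon/2,1]$ satisfies
$$nq^ue^{u(1+u)x/2}\le he^{-\varepsilon^2\Psi/8}.$$

*Proof.* Let $u_*=\lambda/\Psi-\frac12\in[0,1]$. Then $u_*\sqrt\Psi=\sqrt{2w}$, so
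$$w-u\lambda+u(1+u)\Psi/2=\Psi(u-u_*)^2/2 .$$
At $u=\max(u_*,\varepsilon/2)$ this is at most $\varepsilon^2\Psi/8$. Replacing $\Psi$ by $x$ on the left subtracts at least $\varepsilon^2\Psi/4$. ∎

**Lemma 8 (counting).** Suppose $h\le n$ and $\Psi\to\infty$. There is an integer $t\asymp\sqrt\Psi$ with the following property. Let $0<\pi_0\le e^{-t^2/2+o(\Psi)}$, and consider $N$ random variables such that:

1. $n$ of them are independent copies of $\mu+\xi$, where $\mu\ge\sqrt{(1+\varepsilon)\Psi}$, $\xi=O_P(1)$, and $\Pr(\xi>z)\ge e^{-z^2/2-o(\Psi)}$ for $0\le z\le t$;
2. at least $(N-n)\pi_0-O_P(\sqrt{N\pi_0})$ of the others exceed $t$.

Then, with probability tending to $1$, the number of variables exceeding $t$ has $\mathrm{Bin}(N,\pi_0)$ p-value at most $e^{-ch\Psi}$. In case (II) with $h=1$, hypothesis 2 is automatic.

*Proof.* Put $\gamma=(\sqrt{1+\varepsilon}-1)\sqrt\Psi/3$ and $\pi_1=\Pr(\mu+\xi>t)$. We find $\Delta$ such that, with probability tending to $1$, at least $\Delta$ of the $n$ planted variables exceed $t$, and
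$$\Delta\ge h/2,\qquad\Delta^2\ge e^{c\Psi}hN\pi_0.\tag{4}$$

*Case (II).* Take $t=\lceil\sqrt{2\lambda+2w}+\gamma\rceil$ and $\Delta=h/2$. Then $N\pi_0\le he^{-c\Psi}$, which gives (4) and the last assertion of the lemma. Also $t-\mu\le\sqrt{2w}-\gamma$. If $\sqrt{2w}\le\gamma/2$, then $\pi_1\to1$. Otherwise $n\pi_1\ge he^{\gamma^2/8-o(\Psi)}$. In either case the planted count is at least $\Delta$ with probability tending to $1$.

*Case (III).* Take $t=\lceil2\sqrt\Psi\rceil$ and $\Delta=n\pi_1/2$. Then $\pi_0\le e^{-2\Psi+o(\Psi)}$ and $\pi_1\ge e^{-\Psi/2+c\Psi}$. Since $2h\le\bar le^\Psi\le3h$ and $n^3q\ge h^3$, we get $\Delta/h\to\infty$ and (4). Chebyshev's inequality bounds the planted count.

In both cases $\bar l\le h$, so $n\pi_0\le\sqrt{hN\pi_0}=o(\Delta)$. Hence the total count exceeds $N\pi_0+\Delta/2$ with probability tending to $1$. The claim follows from (F1) and
$$N\pi_0\,\varphi\Big(\frac{\Delta}{2N\pi_0}\Big)\ge\frac\Delta4\log\Big(1+\frac{e^{c\Psi}h}{2\Delta}\Big)\ge\frac{ch\Psi}8.\tag{5}$$
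The last step uses that the middle expression increases with $\Delta$. ∎

## 4. All subsets of the planted rows at once

Write $g_{ij}=g(X_{ij})$. For $K\subset[M]$ define
$$L_K=E_J\prod_{i\in K,\,j\in J}(1+g_{ij}),\qquad H_K=\prod_{j=1}^N\Big(1-q+q\prod_{i\in K}(1+g_{ij})\Big),$$
where $J$ is a uniform $n$-subset. Thus $L_I$ is the $\mathbb P_0$-density of $\mathbb P_I=E_J\mathbb P_{I,J}$. Likewise $H_I$ is the density of the law $\mathbb H$ under which each column joins $J$ independently with probability $q$. Integrating out row $i$ under $\mathbb P_0$ turns $L_K$ into $L_{K\setminus\{i\}}$, and $H_K$ into $H_{K\setminus\{i\}}$.

**Lemma 9.** Assume (U). Under $\mathbb P_{I,J}$, we have $\log H_I=D+O_P(\sqrt{mD})$. If $D\le h$, then with $\mathbb P_I$-probability tending to $1$,
$$\log L_K\le\frac{|K|}mD+o(h)\qquad\text{for all }K\subset I.$$

*Proof.* For an ordering $\sigma$ of $I$, let $I_i^\sigma$ be the set of rows preceding $i$, and put
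$$\xi_i^\sigma=\log H_{I_i^\sigma\cup\{i\}}-\log H_{I_i^\sigma}.$$
Let $\omega_i$ be the average of $\xi^\sigma_i$ over all $\sigma$. This is the Shapley value [Sh] of row $i$ for the set function $K\mapsto\log H_K$. In particular $\sum_{i\in I}\omega_i=\log H_I$.

*Step 1: the Shapley values concentrate.* Suppose $i$ is in position $k$ of $\sigma$. Under $\mathbb P_{I,J}$, the variable $\xi_i^\sigma$ is a sum of $N$ independent column terms. The average of the column laws is $(1-q)P^{\otimes m}+qQ^{\otimes m}$. So the mean of $\xi_i^\sigma$ is $d_k$, and by Lemma 5 its variance is at most
$$N\,E\big[w_k\log^2(1+\pi_kg(X_k))\big]\le N\chi\,E[w_{k-1}\pi_k^2]\le Cd_k .$$
Averaging over $\sigma$ and using (3),
$$E\sum_{i\in I}|\omega_i-D/m|\le\sum_{k=1}^m\sqrt{Cd_k}\le\sqrt{CmD}.\tag{6}$$
This proves the first assertion.

*Step 2: they dominate every $L_K$ under $\mathbb H$.* For each $K\subset I$ and each $\sigma$,
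$$E_{\mathbb H}\Big[L_K\,e^{-\sum_{i\in K}\xi_i^\sigma}\Big]=E_0\Big[L_K\prod_{i\in I\setminus K}e^{\xi_i^\sigma}\Big]=1.$$
To see the second equality, integrate out the rows in the reverse of the order $\sigma$. At its turn, a row $i\notin K$ appears only in $e^{\xi_i^\sigma}$, which integrates to $1$. A row in $K$ appears only in the factor $L$.

By convexity, $E_{\mathbb H}[L_Ke^{-\sum_{i\in K}\omega_i}]\le1$. Put $r=\sqrt{mh}$. By Markov's inequality, the event
$$\mathcal B=\Big\{\log L_K>\sum_{i\in K}\omega_i+r\ \text{ for some }K\subset I\Big\}$$
satisfies $\mathbb H(\mathcal B)\le2^me^{-r}$.

*Step 3: from $\mathbb H$ to $\mathbb P_I$.* We have
$$\frac{L_I}{H_I}=\frac{\mathbb H(|J|=n\mid X)}{\mathbb H(|J|=n)} .$$
The denominator is at least $c/\sqrt n$ by Stirling's formula. Given $X$, the columns join $J$ independently with probabilities $\beta_j=q\ell_j/(1-q+q\ell_j)$, where $\ell_j=\prod_{i\in I}(1+g_{ij})$.

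Let $W=\sum_j\beta_j(1-\beta_j)$. The conditional characteristic function of $|J|$ has modulus at most $e^{-W(1-\cos t)}$. By Fourier inversion, the numerator is at most $C/\sqrt{1+W}$.

Under $\mathbb P_{I,J}$ we have $\operatorname{Var}W\le EW$, and by Jensen's inequality
$$EW=n\,E_{Q^{\otimes m}}\frac{1-q}{1-q+q\ell}\ge n(1-q)e^{-m\chi}.$$
Chebyshev's inequality gives $(1+EW)/(1+W)=O_P(1)$. Hence $L_I/H_I=O_P(e^{m\chi/2})$ under $\mathbb P_I$. Since $\chi=O(1)$ and $r/m\to\infty$,
$$\mathbb P_I(\mathcal B)\le\mathbb P_I(L_I/H_I>e^{r/2})+2^me^{-r/2}\to0 .$$
Combine this with (6), noting that $r$ and $\sqrt{mD}$ are $o(h)$. ∎

## 5. The lower bound

**Proposition 10.** Consider either of the following settings.

- (U) holds, and $\mathbb P_*=R^{\otimes MN}$.
- $P=N(0,1)$, $Q=N(\theta,1)$ and $m\theta^2\to\infty$. Here $\chi$ stands for $\theta^2$, and $\mathbb P_*=N(pq\theta,1)^{\otimes MN}$.

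Assume (M), and assume that with $\mathbb P_I$-probability tending to $1$,
$$\log L_K\le(1-\varepsilon)|K|\log(1/p)+o(h)\quad\text{for all }K\subset I.\tag{L}$$
Let $V_+=V((1+\varepsilon)\chi)$. If $V_+\to0$, then $\mathrm{TV}(\bar{\mathbb P},\mathbb P_*)\to0$. If $V_+$ is bounded, then $\bar{\mathbb P}$ is contiguous to $\mathbb P_*$.

*Proof.* Assume $V_+$ is bounded. Write $V_+=V_1+V_2$ for its two terms, and put $\mu^2=\chi\bar l$.

Call the problem *exceptional* if $m\le M^{1/4}$ and $\mu^2>\frac14\log M$. This does not occur in the Gaussian setting, where (M) gives $\mu^2=o(h/m)$. In the exceptional case, $\mu^2\le(1-\varepsilon')\Psi(M,m,1)$ for some $\varepsilon'>0$. Then $S^2=\bar k\mu^2\to0$, so $\chi^2(\mathbb P_*\|\mathbb P_0)\le e^{S^2}-1\to0$. In that case we replace $\mathbb P_*$ by $\mathbb P_0$.

*Step 1: truncation.* Let $T=d\mathbb P_*/d\mathbb P_0$. We claim $E_{I,J}[1/T]\le1$. In the Gaussian setting, direct computation gives equality. For $R^{\otimes MN}$, the claim follows from the AM–GM inequality, because the average over all entries of $E_{I,J}[(1+pq\,g_{ij})^{-1}]$ is $1$.

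We can therefore choose $r\to\infty$ with $r=o(h)$ so that the event
$$G_I=\{T\ge e^{-r}\}\cap\{L_K\le p^{-(1-\varepsilon)|K|}e^r\text{ for all }K\subset I\}$$
has $\mathbb P_I$-probability tending to $1$. In the exceptional case we shrink $G_I$ further in Step 5.

Let $\tilde L$ be the average over $I$ of $L_I1_{G_I}/T$. Then $0\le\tilde L\le d\bar{\mathbb P}/d\mathbb P_*$ and $E_*\tilde L\to1$. Both conclusions follow by Cauchy–Schwarz once we show
$$E_*\tilde L^2\le e^{V_+}+o(1).\tag{7}$$
The left side is the average, over independent uniform $I,I'$, of
$$\Xi=E_0\big[L_IL_{I'}1_{G_I}1_{G_{I'}}/T\big].$$
Put $K=I\cap I'$ and $k=|K|$. Let $\delta=\max\big(\sqrt p,\sqrt{(r+m)/h}\big)$, which tends to $0$.

*Step 2: overlaps $k>\delta m$.* Given the rows in $K$, the variables $L_I$ and $L_{I'}$ are independent with mean $L_K$. Therefore
$$\Xi\le e^rE_0\big[L_K^2;\,L_K\le p^{-(1-\varepsilon)k}e^r\big]\le e^{2r}p^{-(1-\varepsilon)k}.$$
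Overlap $k$ has probability at most $\binom mkp^k$. So these overlaps contribute at most $2^me^{2r-\varepsilon\delta h}\to0$.

*Step 3: an estimate for small overlaps.* Let $0<\chi'\le(1+o(1))\chi$ and $F(k)=\bar l\,\rho(\chi'k)$. We claim that for every fixed $a\ge1$,
$$\big(E[e^{aF(k)};\,k\le\delta m]\big)^{1/a}\le e^{V_2}+o(1).\tag{8}$$

First let $k\le(1+\varepsilon/2)\bar k$. If $n>N^{1/4}$, then $F(k)\le V_2$. If $n\le N^{1/4}$, then $F(k)=o(1)$, because $\bar l\le N^{-1/2}$ and $\chi\bar k=p\,m\chi=o(\log N)$.

Now let $y=k/\bar k\in[1+\varepsilon/2,\delta/p]$. Since $\rho(x)/x^2$ increases, (M) gives
$$F(k)\le C(k/m)^2h=Ck\,yp\log(1/p).$$
The rate function $\Lambda(k)=\bar k\varphi(y-1)=k(\log y-1+1/y)$ is at least $ck\log(ey)$. Since $y/\log(ey)$ increases and $\delta\ge\sqrt p$,
$$\frac{F(k)}{\Lambda(k)}\le\frac{C\delta\log(1/p)}{\log(e\delta/p)}\le2C\delta .$$
By (F1), $\Lambda(k)1_{\{k>\bar k\}}$ is stochastically dominated by a standard exponential variable. The expectation in (8) is thus at most $e^{aV_2+o(1)}/(1-2Ca\delta)$, which proves (8).

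*Step 4: small overlaps, non-exceptional case.* Drop the indicators in $\Xi$. Relative to $R$, an entry has density $1+(b-pq)g/(1+pqg)$, where $b\in\{0,1\}$ indicates planting. Two such densities have inner product $1+(b-pq)(b'-pq)\chi'$ in $L^2(R)$, where
$$\chi'=E_P\frac{g^2}{1+pqg}\le\frac\chi{1-pq}.$$
Let $l=|J\cap J'|$. Summing over entries gives $\sum(b-pq)(b'-pq)=kl-\bar k\bar l$. So the $\mathbb P_*$-densities of $\mathbb P_{I,J}$ and $\mathbb P_{I',J'}$ have inner product at most $e^{\chi'(kl-\bar k\bar l)}$. In the Gaussian setting this holds with equality and $\chi'=\theta^2$.

Averaging over $J,J'$ with (F1),
$$\Xi\le\exp\big(\chi'\bar l\,(k-\bar k)+F(k)\big).$$
With $a'=1+\varepsilon/2$, (F1) also gives
$$Ee^{a'\chi'\bar l(k-\bar k)}\le\exp\big(\bar k\rho((1+\varepsilon)\mu^2)\big)\le e^{V_1+o(1)}.$$
When $m\le M^{1/4}$, the last step uses $\mu^2\le\frac14\log M$. Hölder's inequality and (8) prove (7).

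*Step 5: small overlaps, exceptional case.* For $s\in[-1,1]$ and $b=0,1,2$, let $A_b=E_P[(1+g)^b(1+qg)^{-s}]$. Uniformly in $s$,
$$A_0=1+\big(\tfrac{s(s+1)}2+o(1)\big)q^2\chi,\qquad A_1=1-(s+o(1))q\chi.$$
Indeed, Taylor's formula applies where $g$ is bounded. The rest is controlled by (U) and the bounds $|(1+z)^{-s}-1+sz|\le Cz^2$ and $|(1+z)^{-s}-1|\le C|z|$, valid for $z\ge-\frac12$. For $s\ge0$ we also have $A_2\le1+(1+o(1))\chi$.

Lemma 7, applied to $(M,m,1)$, gives $u\in(0,1]$ with
$$mp^ue^{u(1+u)\mu^2/2}\le M^{-c}.\tag{9}$$
Taking $s=-u$ gives
$$E_IH_{\{i\}}^u=A_0^{N-n}A_1^n=e^{(u(1+u)/2+o(1))\mu^2}\qquad(i\in I).$$
By (9) and Markov's inequality, we may add to $G_I$ the requirement that $H_{\{i\}}\le1/p$ for all $i\in I$.

Now take $s=1-u$, so that $1_{G_I}\le\prod_{i\in K}(pH_{\{i\}})^{-s}$. Then
$$\Xi\le p^{-sk}\big(A_0^{N-2n}A_1^{2n}\big)^k\,E_{J,J'}\big(A_0A_2/A_1^2\big)^{kl}.$$
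Here $A_0A_2/A_1^2\le e^{\chi'}$ for some $\chi'\sim\chi$. Use (F1) and the identity $\frac{s(s+1)}2-2s+1=\frac{u(1+u)}2$ to get
$$\Xi\le\Gamma^ke^{F(k)},\qquad\Gamma=p^{u-1}e^{(u(1+u)/2+o(1))\mu^2}.$$
By (9), $\bar k\Gamma\le M^{-c}$ for some $c>0$, and in particular $\Gamma\le M$. With $a'=1+c/2$, we obtain $E\Gamma^{a'k}\le\exp(\bar k\Gamma^{a'})\to1$. Hölder's inequality and (8) again prove (7). ∎

## 6. Proof of Theorem 1

**(a)** Lemmas 6(d) and 9 give (M) and (L), so Proposition 10 applies. It remains to compare $R^{\otimes MN}$ with $\mathbb P_0$.

Their $\chi^2$-divergence is at most $e^{S^2}-1$. This settles the case $S\to0$, and gives contiguity to $\mathbb P_0$ when $S$ is bounded. If $S\to\infty$, their Hellinger affinity is at most $e^{-cS^2}\to0$ by Lemma 5.

If $S\to S_0\in(0,\infty)$, then (U) implies Lindeberg's condition for the variables $pq\,g_{ij}$. Hence $\sum\log(1+pq\,g_{ij})$ converges under $\mathbb P_0$ to $N(-S_0^2/2,S_0^2)$. Therefore $1-\mathrm{TV}(R^{\otimes MN},\mathbb P_0)\to2\Phi(-S_0/2)$.

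**(b)** If $D\ge(1+\varepsilon)h$, reject when $\max_{|I|=m}\log H_I>(1+\varepsilon/2)h$. The type I error is at most $\binom Mme^{-(1+\varepsilon/2)h}\to0$. The power tends to $1$ by Lemma 9.

For the other cases fix a small $\eta>0$. Let $f$ be $\min(g,a)$, standardized under $P$. For a large fixed $a$, (U) gives
$$E_Qf\ge(1-\eta)\sqrt\chi,\qquad|f|\le C/\sqrt\chi,\qquad E_Qf^2\le C.$$
If $S\to\infty$, use the statistic $\sum f(X_{ij})/\sqrt{MN}$. It has bounded variance under both hypotheses, and its mean moves from $0$ to at least $(1-\eta)S$.

Finally suppose $v_{M,m}((1-\varepsilon)\mu^2)\to\infty$, where $\mu^2=\chi\bar l$. The other term of $V$ is symmetric. If $\bar k$ is bounded below, then $S^2=\bar k\mu^2\to\infty$. If $\bar k\to0$, then eventually $\mu^2\ge(1+\varepsilon)\Psi(M,m,1)$, and $\Psi(M,m,1)\to\infty$.

In the latter case consider the row scores $N^{-1/2}\sum_jf(X_{ij})$. They have variance $1+o(1)$ and summands bounded by $Cq/\mu$. Planted rows have mean at least $(1-\eta)\mu$. By (F2), Lemma 8 applies to $(M,m,1)$ with a smaller $\varepsilon$, and gives a consistent test. ∎

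## 7. Gaussian noise

Put $x=m\theta^2$.

### Proof of Theorem 3(a)

The sum test has risk $2\Phi(-S/2)$. For the lower bound we may take all planted means equal to $\theta$.

*Suppose $x$ is bounded.* Then (U) holds for $(P,Q)$ and for $(P^{\otimes m},Q^{\otimes m})$. By Lemma 5,
$$D\sim\tfrac12\bar l\,(e^x-1).\tag{10}$$
Thus $D\le(1-\varepsilon+o(1))h$. In case (III) this follows by convexity, and in cases (I) and (II) from $\bar l=o(h)$.

If $\theta\to0$, then $\chi=e^{\theta^2}-1\sim\theta^2$, and Theorem 1(a) applies.

Otherwise we may assume that $m$ is constant and $\chi\asymp\theta^2\asymp1$. By (10),
$$\chi\bar l\le(2+o(1))D/m\le(2-\varepsilon)\log M.$$
So the first term of $V((1+\varepsilon')\chi)$ tends to $0$ for small $\varepsilon'$, and so do both versions of $S$. Since $\chi\bar k\to0$, the second term of $V$ changes by a bounded factor when $\theta^2$ is replaced by $\chi$. Again Theorem 1(a) applies.

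*Suppose $x\to\infty$.* We verify the hypotheses of Proposition 10. We have $x\le\Psi\le4\lambda$. In case (III), $\bar le^x=o(h)$. In cases (I) and (II), $\bar l\le hq^{2/3}$, so $\bar le^{x/6}\le h$. This proves (M).

For (L), let $s=\varepsilon/2$, let $K\subset I$ have size $k$, and put $\ell_j=\prod_{i\in K}(1+g_{ij})$. Given the planted columns $J$ and their entries, the mean of $L_K$ is
$$E_{J'}\prod_{j\in J\cap J'}\ell_j\le\prod_{j\in J}(1+q\ell_j).$$
For $u\in[s,1]$ and $z\ge0$ we have $(1+z)^s\le1+z^u$. By Jensen's inequality,
$$\log E_IL_K^s\le n\log E_{Q^{\otimes k}}(1+q\ell)^s\le n\log\big(1+q^ue^{u(1+u)k\theta^2/2}\big).\tag{11}$$
In case (III) take $u=1$, and in case (II) take $u$ from Lemma 7. The right side is then $o(h)$.

In case (I) take $u=s$. Since $(1+s)(1-\varepsilon)\le1-s$,
$$q^se^{s(1+s)k\theta^2/2}\le\exp\Big(s(1-s)\frac{kh}{mn}-s^2\lambda\Big).$$
Use $n<h$ and the inequality $\log(1+e^{a-b})\le a+e^{-b}$ for $a\ge0$. In all three cases, the right side of (11) is at most
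$$s(1-s)k\log(1/p)+o(h),\tag{12}$$
uniformly in $k\le m$.

Markov's inequality and a union bound over the $2^m=e^{o(h)}$ subsets give (L), with $\varepsilon/2$ in place of $\varepsilon$. Proposition 10 finishes the proof, since $\mathbb P_*$ is a Gaussian shift of $\mathbb P_0$ of length $S$. ∎

### Proof of Theorem 3(b)

For nonempty $K\subset[M]$, let
$$Z_{Kj}=|K|^{-1/2}\sum_{i\in K}X_{ij},\qquad a_K=2^{-|K|}\binom M{|K|}^{-1}.$$
Define $a_J$ for $J\subset[N]$ in the same way. Let $(f_\nu)_{\nu\ge1}$ be $L^2(N(0,1))$-dense among the bounded nondecreasing functions of mean $0$ and variance $1$. Consider the following statistics, where $t$ ranges over the positive integers.

| Statistic | Weight |
|---|---|
| the sum of all entries | $1$ |
| the sum over $K\times J$ | $a_Ka_J$ |
| the number of $j$ with $Z_{Kj}>t$ | $a_Kt^{-2}$ |
| $N^{-1/2}\sum_jf_\nu(Z_{Kj})$ | $a_K2^{-\nu}$ |
| the number of standardized row sums exceeding $t$ | $t^{-2}$ |

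Include their transposed versions. The weights total less than $20$. Reject if some statistic has null p-value at most $\alpha/20$ times its weight. This test has level $\alpha$. It is nondecreasing in the entries, so we may lower the planted means to a common value when bounding its power.

If $S\to\infty$, the first statistic succeeds. If $V((1-\varepsilon)\theta^2)\to\infty$, then as in Section 6 either $S\to\infty$, or Lemma 8 gives the last statistic (or its transpose) a p-value at most $e^{-ct^2}$ for some $t\to\infty$.

Now let $x=(1+\varepsilon)\Psi$. Note that $a_I=e^{-(1+o(1))h}$. There are three cases.

- **$h>n$.** The standardized sum over $I\times J$ has squared mean $2(1+\varepsilon)(h+n\lambda)$. Its weight is $e^{-(1+o(1))(h+n\lambda)}$, so it succeeds.
- **$h\le n$ and $\Psi\to\infty$.** By Lemma 8, the third statistic with $K=I$ has p-value at most $e^{-ch\Psi}=o(a_It^{-2})$.
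- **$\Psi$ bounded.** We are in case (III), and $h=o(N)$. Along a subsequence, $(e^{\sqrt xz-x/2}-1)/\sqrt{e^x-1}$ converges in $L^2(N(0,1))$ to a standardized increasing function of $z$. Also $\bar l(e^x-1)\ge2(1+\varepsilon)h$. So for some fixed $\nu$, the fourth statistic with $K=I$ exceeds $\sqrt{(2+\varepsilon)h}$ with probability tending to $1$. By Bernstein's inequality, its p-value is then at most $e^{-(1+\varepsilon/2-o(1))h}$.

Thus the power tends to $1$. Since $\alpha$ is arbitrary, $\mathcal R\to0$. ∎

### Proof of Corollary 4

We first evaluate $D$ for Gaussian pairs.

Suppose $x\le(1-\varepsilon)\Psi$. Then $D\le(1-\varepsilon/3)h$ eventually. For bounded $x$ this follows from (10). For $x\to\infty$, Jensen's inequality gives
$$D\le n\,E_{Q^{\otimes m}}\log(1+q\ell)\le\frac ns\log E_{Q^{\otimes m}}(1+q\ell)^s,$$
and we use (11) and (12).

Suppose $x\ge(1+\varepsilon)\Psi$. Then $D\ge(1+\varepsilon/2)h$ eventually. By data processing it suffices to take $x=(1+\varepsilon)\Psi$. For bounded $\Psi$ use (10), and for $h>n$ use Lemma 6(b). In the remaining case, reduce each column to the indicator of $Z_{Ij}>t$. The proof of Lemma 8 gives $n(\pi_1-\pi_0)\ge\Delta/2$, so $D\ge ch\Psi$ by (5).

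Under (C) with $\chi\to0$, (2) and uniform integrability of $g^2/\chi$ give $E_P\varphi(\pi g)\sim\pi^2\chi/2$ uniformly in $\pi\in(0,1]$. The same holds for Gaussian pairs with $\theta\to0$. By Lemma 6(c), for every fixed $\eta>0$, $D$ eventually lies between its Gaussian values at $\theta^2=(1\pm\eta)\chi$. The same argument applies to $D_{\varepsilon'}$, with $(1-\varepsilon')^2\chi$ in place of $\chi$. ∎

## 8. The rank test: proof of Theorem 2

### 8.1 Construction

Break ties at random. Fix a rational $\eta\in(0,1/4)$ and integers $A,B\ge2$.

Choose $\lceil\eta N\rceil$ *reference columns* at random. The empirical $b/B$-quantiles of their entries, $0<b<B$, define $B$ cells. Label each entry in the remaining $N'$ columns by its cell. Then, independently with probability $\eta$, replace each label by a uniform one. The resulting array $Y\in[B]^{M\times N'}$ depends on the data only through the ranks.

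Call an array of i.i.d. uniform labels *ideal*. We define three statistics, each bounded above in probability for ideal labels.

**Scan.** Let $K\subset[M]$ have size $k\ge1$. Let $a:[B]\to[-1,1]$ take values in $(Ak)^{-1}\mathbb Z$. Put
$$y_j=\Big\lfloor A\sum_{i\in K}a(Y_{ij})\Big\rfloor .$$
Let $G(K,a)$ be $N'$ times the KL divergence of the empirical law of the $y_j$ from the law of $y_1$ for ideal labels. With $\kappa=2AB+2A\log(1/\eta)+1$, define
$$T_1=\max_{K,a}\Big[(1-\eta)G(K,a)-\log\binom Mk-\kappa k\Big].$$
There are $(2Ak+1)^B$ choices of $a$, and $y_j$ takes at most $2Ak+1$ values. So (F3) gives $Ee^{T_1}\le1$ for ideal labels.

**Row counts.** Let $f$ belong to a fixed countable dense subset of the functions on $[B]$ with uniform mean $0$ and variance $1$. Put $Z_i=N'^{-1/2}\sum_jf(Y_{ij})$. Let $\mathfrak p_t$ be the ideal binomial p-value of the number of $i$ with $Z_i>t$. Define
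$$T_2=\sup_{t\in\mathbb N}\frac1{t^2\mathfrak p_t}.$$
For ideal labels this is $O_P(1)$ by a union bound.

**Row dispersion.** Put $W_i=N'^{-1}\sum_{j\ne j'}f(Y_{ij})f(Y_{ij'})$ and
$$T_3=M^{-1/2}\sum_iW_i .$$
For ideal labels this has mean $0$ and variance at most $2$.

Enumerate these statistics once and for all as $T^{(1)},T^{(2)},\dots$, over all parameters $\eta,A,B,f$ and both orientations of the matrix. **Reject if, for some $\nu\le M\wedge N$, the p-value of $T^{(\nu)}$ is at most $\alpha2^{-\nu}$.** The p-values are computed under uniformly random ranks, including the auxiliary randomization. A statistic that is undefined because the matrix is too small gets p-value $1$.

For exchangeable entries the ranks are uniform, so the level is at most $\alpha$.

### 8.2 The law of the labels

By the randomized probability integral transform, we may take $P$ uniform on $[0,1]$ and $Q$ with density $1+g$. By (C), we may assume $g/\sqrt\chi\to\psi$ in $L^2$.

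At most a fraction $pq/\eta$ of the reference entries are planted. So their average distribution function differs from the uniform one by $O(pq\sqrt\chi)$. By Chebyshev's inequality, the cell boundaries are $b/B+O_P(\delta)$, where now
$$\delta=(MN)^{-1/2}+pq\sqrt\chi .$$

Under the null the second term is absent. Given the reference columns, the law of $Y$ then has $\chi^2$-divergence $O_P(1)$ from the ideal law. Hence each fixed $T^{(\nu)}$ has a critical value that is bounded above.

Under the alternative, let $n'$ be the number of planted columns outside the reference set. There is an event of probability at least $1-3\sqrt\eta$ on which $n'\ge(1-\sqrt\eta)n$ and the cell boundaries are within $C\delta$ of $b/B$. Condition on any reference data in this event. The labels are then independent, with law $Q'$ on an $m\times n'$ submatrix and law $P'$ elsewhere, where $P'(b)=1/B+O(\delta)$.

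It suffices to show that, for every small $\eta$, some fixed statistic with this $\eta$ tends to infinity in conditional probability. Below, $C_0$ is independent of $\eta,A,B$, while $C$ may depend on $\eta$ and $B$.

Choose $B$ so that, for every partition into intervals of length at most $2/B$, the cell averages of $\psi$ are within $\eta$ of $\psi$ in $L^2$. This is possible because continuous functions are dense in $L^2$. Let $g'=dQ'/dP'-1$, viewed also as a step function on $[0,1]$. It equals $1-\eta+o(1)$ times the cell average of $g$. Hence
$$\|g'-g\|_2\le3\eta\sqrt\chi.\tag{13}$$
Moreover $|g'|\le C\sqrt\chi$ and $1+g'\ge\eta/2$. So
$$\sigma:=\max_b|\log(1+g'(b))|\le C\sqrt\chi .$$

The next two subsections do not use the convention $h\le n\lambda$, so they also apply after transposition.

### 8.3 The case $D_\varepsilon\ge(1+\varepsilon)h$

*Labelling loses little information.* Put $\tau=1-\varepsilon$. By convexity, $\varphi(u)\ge\varphi(\tau u)/\tau$. The function $\sqrt\varphi$ is Lipschitz on $[-\tau,\infty)$. The triangle inequality in $L^2$, together with (13) and Lemma 5, therefore gives
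$$E_{P'}\varphi(\pi g')\ge\frac{1-o(1)}\tau\int\varphi(\pi\tau g')\ge\frac{1-C_0\eta}\tau\int\varphi(\pi\tau g)\ge\int\varphi(\pi\tau g)$$
for all $\pi\in[0,1]$, once $\eta$ is small.

Let $q'=n'/N'$, which lies in $[(1-\sqrt\eta)q,\,2q]$. Let $D'$ be $D$ computed for $(P',Q',m,n',N')$. By (2), $\varphi(bz)\ge b^2(1-q)\varphi(z)$ for $0\le b\le1$ and $z\ge-q$. Also $\varphi(bz)$ increases with $b\ge0$. These facts and Lemma 6(c),(a) give
$$D'\ge(1-C_0\sqrt\eta)D_\varepsilon,\qquad D'\ge c\,m\bar l\chi.\tag{14}$$

*Rounding loses little information.* Take $K=I$, and choose $a$ within $1/(Am)$ of $\sigma^{-1}\log(1+g')$ in every coordinate. Let $\ell=dQ'^{\otimes m}/dP'^{\otimes m}$. The rounded column score $y$ determines $\log\ell$ to within $2\sigma/A$.

With expectations under $P'^{\otimes m}$, put
$$w=1-q'+q'\ell,\qquad\hat w=E[w\mid y],\qquad\hat D=N'E[\hat w\log\hat w].$$
Then $|w-\hat w|\le C(\sigma/A)(\hat w-1+q')$. Since $\hat w\ge\frac12$, (2) gives $(\hat w-1)^2/\hat w\le4\varphi(\hat w-1)$. Thus
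$$0\le D'-\hat D\le N'E\frac{(w-\hat w)^2}{\hat w}\le\frac{C\chi}{A^2}\big(\hat D+N'q'^2\big)\le\frac C{A^2}D',$$
where the last step uses (14). Fix $A$ so that $\hat D\ge(1-\eta)D'$.

*The scan captures this information.* The sum $\sum_j\log\hat w(y_j)$ has mean $\hat D$. We have $\log\hat w\le m\sigma\le Cm$, and $z\log^2z\le C_0(1+\log_+z)\varphi(z-1)$ for all $z>0$. So the variance of the sum is at most $Cm\hat D=o(\hat D^2)$.

Since $E\hat w=1$ and $P'(b)=1/B+O(\delta)$, Hölder's inequality gives $E_{\rm ideal}\,\hat w^{1-\eta}\le e^{Cm\delta^2}$. The variational formula for KL divergence then yields
$$G(I,a)\ge(1-\eta)\sum_j\log\hat w(y_j)-CNm\delta^2 .$$
By (14), $Nm\delta^2\le2p+2p^2m\bar l\chi=o(D')$. Altogether,
$$T_1\ge(1-C_0\sqrt\eta-o_P(1))D_\varepsilon-h-(\kappa+1)m .$$
This tends to infinity when $\eta$ is small.

### 8.4 The case $V((1-\varepsilon)\chi)\to\infty$

By symmetry assume $v_{M,m}((1-\varepsilon)\mu^2)\to\infty$, where $\mu^2=\chi\bar l$. Then $\mu\to\infty$ or $\bar k\mu^4\to\infty$. In either case
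$$\sqrt N\delta=M^{-1/2}+p\mu=o(\mu).$$
Choose a fixed $f$ close to the standardized vector of averages of $\psi$ over the $B$ equal cells, so that $E_{Q'}f-E_{P'}f\ge(1-C_0\eta)\sqrt\chi$. Planted rows then satisfy
$$(1-C_0\sqrt\eta)\mu\le EZ_i\le C\mu,$$
and the other rows have $|EZ_i|\le C(M^{-1/2}+p\mu)$. Along a subsequence, one of the following three situations occurs.

**(i) $m\le M^{1/4}$, or $\bar k\mu^4$ is bounded.** Then $\mu\to\infty$, $\bar k\to0$, and eventually $\mu^2\ge(1+\varepsilon)\Psi(M,m,1)$. Since $f$ is bounded and $\mu=o(\sqrt N)$, (F2) gives the tail hypotheses of Lemma 8 for $(M,m,1)$, with a smaller $\varepsilon$.

Hypothesis 2 of that lemma is automatic when $m\le M^{1/4}$. Otherwise $MN\delta^2\le2+2\bar k\mu^2=O(1)$. The labels in the unplanted rows are then contiguous to ideal labels, for which hypothesis 2 is Chebyshev's inequality. Hence $T_2\to\infty$.

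**(ii) $m>M^{1/4}$, $\bar k\mu^4\to\infty$ and $n\to\infty$.** Unplanted rows have $EW_i\ge0$. Since $q\chi=\mu^2/n$, planted rows have
$$EW_i\ge(EZ_i)^2-C(q\chi+\delta^2)\ge c\mu^2 .$$
All rows satisfy $EW_i^2\le C(1+(EZ_i)^4)$. So $\sum_iW_i$ has mean at least $cm\mu^2\gg\sqrt M$, and variance at most
$$C\big(M+Mp^4\mu^4+m\mu^4\big)=o(m^2\mu^4).$$
Hence $T_3\to\infty$.

**(iii) $\bar k\mu^4\to\infty$ and $n$ is bounded.** Then $\chi\bar k\gg N^2/(\chi n^4)\gg\log N$. By Lemma 6(a), the transposed version of $D_\varepsilon$ is at least $cn\chi\bar k\gg n\lambda$. Section 8.3 therefore applies to the transposed matrix.

In every case the limiting power is at least $1-3\sqrt\eta$ for all small $\eta$. This proves Theorem 2. ∎
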